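\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the closed form of $\Phi_T(X,Y)$]{A short proof of the closed form of the Drinfeld modular polynomial $\Phi_T(X,Y)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Drinfeld modular polynomial, Catalan numbers, Atkin--Lehner involution.}
\subjclass[2020]{Primary: 11F52, 11G09; Secondary: 05A10, 14G35}

\begin{abstract}
Bassa and Beelen expressed the Drinfeld modular polynomial $\Phi_T(X,Y)$, for every $q$, in terms of Catalan numbers. We give a short proof of their formula. It comes from two one-line identities in the function field of $X_0(T)$ and their images under the Atkin--Lehner involution. No identities for binomial coefficients are needed.
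\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$ and write $K=\mathbb{F}_q(T)$. The Drinfeld modular polynomial $\Phi_T(X,Y)\in K[X,Y]$ relates the invariants $j$ and $j'$ of two $T$-isogenous Drinfeld modules of rank two. Viewed as functions on the modular curve $X_0(T)$, these invariants generate its function field over $K$, and $\Phi_T(X,j')$ is the minimal polynomial of $j$ over $K(j')$. Schweizer \cite{schweizer} showed that $K(j,j')$ is a rational function field $K(z)$, with
\begin{equation}\label{eq:param}
j=\frac{(z+T)^{q+1}}{z} \quad\text{and}\quad j'=\frac{(z+T^q)^{q+1}}{z^q}.
\end{equation}
In particular $[K(j,j'):K(j')]=q+1$. Hence a polynomial in $K[X,Y]$ equals $\Phi_T(X,Y)$ as soon as it is monic of degree $q+1$ in $X$ and vanishes at $(j,j')$. This is all that we will use about Drinfeld modules.

Schweizer also determined some coefficients of $\Phi_T(X,Y)$ and made two conjectures about this polynomial. Bassa and Beelen settled the first in \cite{conj}. In \cite{closed} they deduced the second from a closed form of $\Phi_T(X,Y)$, valid for all $q$, which involves the Catalan numbers
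$$C_i=\frac{1}{i+1}\binom{2i}{i}.$$
More recently, Breuer and Razafinjatovo \cite{br} bounded the coefficients of modular polynomials of level $T$ in higher rank.

The proof of the closed form in \cite{closed}, the only one that we know of, has two parts. The first is a congruence for Catalan numbers. It is obtained by evaluating a double sum of binomial coefficients and then applying a congruence from \cite{conj}. The second is the substitution of (\ref{eq:param}) into the formula. There the two main identities in $K(z)$ are stated as the outcome of computations that are not displayed.

In this note we keep the plan of \cite{closed} and simplify both parts. In Section \ref{sec:two} the congruence is read off from the quadratic equation for the generating function of the Catalan numbers. In Section \ref{sec:three} the substitution is replaced by an elimination. The function $u=(z+T)(z+T^q)^q$ is linear in $z$ over $K[j]$, and linear in $z^q$ over $K[j']$. The Atkin--Lehner involution sends $z$ to a constant multiple of $1/z$, so that $z$ can be eliminated from these two relations by multiplication. Two such products give the closed form (Theorem \ref{thm:main}), and every step of the calculation is written out. We end with Schweizer's second conjecture (Corollary \ref{cor:conj}).

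\section{Catalan numbers and a sum of two powers}\label{sec:two}

Recall that the series $c=\sum_{i\ge 0}C_ix^i$ satisfies $c=1+xc^2$. The following lemma is the homogeneous form of the congruence of Bassa and Beelen.

\begin{lemma}\label{lem:catalan}
In $\mathbb{F}_p[U,V]$ we have
\begin{equation}\label{eq:catalan}
U^{q-1}+V^{q-1}=\sum_{i=0}^{\lfloor\frac{q-1}{2}\rfloor}C_i\,(U+V)^{q-1-2i}(UV)^i.
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side is symmetric and homogeneous of degree $q-1$, so (\ref{eq:catalan}) holds with certain coefficients $a_i\in\mathbb{F}_p$ in place of the $C_i$. Substitute $U=1/c$ and $V=xc$ in $\mathbb{F}_p[[x]]$. Then $U+V=1$ and $UV=x$. Since $c^q\equiv 1 \pmod{x^q}$, we get
$$\sum_{i=0}^{\lfloor\frac{q-1}{2}\rfloor}a_ix^i=\frac{c}{c^q}+(xc)^{q-1}\equiv c \pmod{x^{q-1}}.$$
All exponents on the left are less than $q-1$, and therefore $a_i=C_i$ in $\mathbb{F}_p$.
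\end{proof}

\begin{remark}
The idea of truncating the generating function by means of the Frobenius map is not new. Mattarei \cite{mattarei} used it to evaluate $\sum_{i<q}C_ix^i$ modulo an odd prime $p$, and it is developed further in \cite{mt}. A remark in \cite{closed} goes in the opposite direction, and recovers the reduction of $c$ modulo $p$ from the congruence by letting $q$ grow.
\end{remark}

\section{The closed form of $\Phi_T(X,Y)$}\label{sec:three}

We can now prove the main theorem of \cite{closed}.

\begin{theorem}[Bassa and Beelen]\label{thm:main}
For every prime power $q$, with $j_0=-T(T^{q-1}-1)^{q+1}$, we have
\begin{equation}\label{eq:main}
\begin{split}
\Phi_T(X,Y)={}&(X+Y-j_0)^{q+1}-XY^q-X^qY+(XY)^q(T^{1-q}-1)+XY(T^{q-1}-1)^{q^2}\\
&-T^{1-q}XY\sum_{i=0}^{\lfloor\frac{q-1}{2}\rfloor}C_i\,\bigl(XY-T^q(X+Y-j_0)\bigr)^{q-1-2i}\bigl(XYT^{q^2+1}\bigr)^i.
\end{split}
\end{equation}
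\end{theorem}

\begin{proof}
The right-hand side is monic of degree $q+1$ in $X$, so it is enough to show that it vanishes at $(j,j')$. Put $s=j+j'$ and
$$\epsilon=T^q-T,\qquad \alpha=\epsilon/T^q=1-T^{1-q},\qquad \beta=(\epsilon/T)^{q^2}=(T^{q-1}-1)^{q^2}.$$
Then $\epsilon^q=T^{q^2}-T^q$, $j_0=-\alpha\epsilon^q$ and $j_0^q=-\beta\epsilon^q$.

Let $f\mapsto f'$ be the involution of $K(z)$ over $K$ given by $zz'=T^{q+1}$, and call $f'$ the conjugate of $f$. Since $z'+T=T(z+T^q)/z$ and $z'+T^q=T^q(z+T)/z$, conjugation does interchange $j$ and $j'$, and the function $u=(z+T)(z+T^q)^q$ satisfies
\begin{equation}\label{eq:norm}
uu'=T^{q^2+1}jj'.
\end{equation}
The quantities $z+T^q$ and $z+T$ differ by $\epsilon$. Rewriting one factor of $u$ or the other, we find $u=zj+\epsilon^q(z+T)$ and $u=z^qj'-\epsilon(z+T^q)^q$, that is,
\begin{align}
u-T\epsilon^q&=z\,(j+\epsilon^q),\label{eq:A}\\
u+T^{q^2}\epsilon&=z^q(j'-\epsilon).\label{eq:B}
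\end{align}
We eliminate $z$ from these relations in two ways.

First multiply (\ref{eq:A}) by its conjugate:
$$uu'-T\epsilon^q(u+u')+T^2\epsilon^{2q}=T^{q+1}(jj'+\epsilon^qs+\epsilon^{2q}).$$
By (\ref{eq:norm}) we have $uu'-T^{q+1}jj'=T\epsilon^qjj'$, so division by $T\epsilon^q$ gives
\begin{equation}\label{eq:trace}
u+u'=jj'-T^qs-\epsilon^{q+1}=jj'-T^q(s-j_0).
\end{equation}
In view of (\ref{eq:norm}), (\ref{eq:trace}) and Lemma \ref{lem:catalan}, the sum over $i$ in (\ref{eq:main}) takes the value $u^{q-1}+{u'}^{q-1}$ at $(j,j')$.

Next multiply the $q$-th power of (\ref{eq:A}) by the conjugate of (\ref{eq:B}):
$$(u^q-T^q\epsilon^{q^2})(u'+T^{q^2}\epsilon)=T^{q^2+q}(j^q+\epsilon^{q^2})(j-\epsilon).$$
The constant terms cancel, and division by $T^{q^2+q}$ leaves
\begin{equation}\label{eq:half}
T^{-q^2-q}u^qu'=j^{q+1}-\alpha\,(u^q+T^qj^q)+\beta\,(u'+T^{q^2}j).
\end{equation}
Add (\ref{eq:half}) to its conjugate. Using (\ref{eq:norm}) on the left and (\ref{eq:trace}) on the right, we obtain
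\begin{align*}
T^{1-q}jj'\,&(u^{q-1}+{u'}^{q-1})\\
&=j^{q+1}+{j'}^{q+1}-\alpha\bigl((jj')^q-\epsilon^qs^q+T^{q^2}j_0^q\bigr)+\beta\bigl(jj'+\epsilon^qs+T^qj_0\bigr)\\
&=j^{q+1}+{j'}^{q+1}-j_0s^q-j_0^qs+j_0^{q+1}-\alpha(jj')^q+\beta jj'\\
&=(s-j_0)^{q+1}-j{j'}^{q}-j^qj'-\alpha(jj')^q+\beta jj',
\end{align*}
where the constant term was computed as $-\alpha T^{q^2}j_0^q+\beta T^qj_0=\alpha\beta\epsilon^{2q}=j_0^{q+1}$. The last expression is the first line of the right-hand side of (\ref{eq:main}) at $(j,j')$. The two lines therefore cancel at $(j,j')$, as required.
\end{proof}

Schweizer's second conjecture follows, as it does in \cite{closed}. We include a derivation that again avoids binomial coefficients.

\begin{corollary}[Bassa and Beelen]\label{cor:conj}
Write $\Phi_T(X,Y)=\sum_{m=0}^{q+1}P_m(Y)X^m$ and $r=T^q(Y-j_0)/(Y-T^q)$. For $2\le m\le q-1$ the polynomial $P_m(Y)$ is nonzero, and
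$$\frac{P_m(Y)}{P_{q+1-m}(Y)}=r^{q+1-2m}.$$
\end{corollary}

\begin{proof}
Let $D(X)=\sum_{k=0}^{q-1}d_kX^k$, with $d_k\in K[Y]$, be the sum over $i$ in (\ref{eq:main}). The first line of (\ref{eq:main}) involves $X$ only to the powers $0$, $1$, $q$ and $q+1$. Hence $P_m=-T^{1-q}Yd_{m-1}$ for $2\le m\le q-1$. No $d_k$ is zero, because for $Y=0$ the polynomial $D(X)$ becomes
$$T^{q^2-q}(X-j_0)^{q-1}=T^{q^2-q}\sum_{k=0}^{q-1}j_0^{q-1-k}X^k.$$
The substitution $X\mapsto r^2/X$ multiplies $XY-T^q(X+Y-j_0)=(Y-T^q)(X-r)$ by $-r/X$, and it multiplies $XY$ by $(r/X)^2$. As $(-1)^{q-1}=1$ in $K$, it follows that $D(r^2/X)=(r/X)^{q-1}D(X)$. Thus $d_k=r^{q-1-2k}d_{q-1-k}$, and we take $k=m-1$.
\end{proof}

\begin{remark}
The map $z\mapsto T^{q+1}/z$ is the well-known Atkin--Lehner involution of $X_0(T)$. The functions $u$ and $u'$ are implicit in \cite{closed}: the congruence for Catalan numbers is applied there to $u/(u+u')$ and $u'/(u+u')$, written out in terms of $z$. The two computations left to the reader in that paper amount to (\ref{eq:trace}) and to the last display in the proof of Theorem \ref{thm:main}. What is new here is that both follow from the linear relations (\ref{eq:A}) and (\ref{eq:B}), the second by way of the unsymmetric identity (\ref{eq:half}).
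\end{remark}

\begin{thebibliography}{9}

\bibitem{conj} A.~Bassa and P.~Beelen, A proof of a conjecture by Schweizer on the Drinfeld modular polynomial $\Phi_T(X,Y)$, Journal of Number Theory 131, pp.~1276--1285 (2011).

\bibitem{closed} A.~Bassa and P.~Beelen, A closed-form expression for the Drinfeld modular polynomial $\Phi_T(X,Y)$, Archiv der Mathematik 99, pp.~237--245 (2012); arXiv:1203.6288.

\bibitem{br} F.~Breuer and M.H.~Razafinjatovo, Drinfeld modular polynomials of level $T$, arXiv:2412.11324 (2024).

\bibitem{mattarei} S.~Mattarei, Asymptotics of partial sums of central binomial coefficients and Catalan numbers, arXiv:0906.4290 (2009).

\bibitem{mt} S.~Mattarei and R.~Tauraso, From generating series to polynomial congruences, arXiv:1703.02322 (2017).

\bibitem{schweizer} A.~Schweizer, On the Drinfeld modular polynomial $\Phi_T(X,Y)$, Journal of Number Theory 52, pp.~53--68 (1995).

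\end{thebibliography}

\end{document}
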